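\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\eps}{\epsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\jap}[1]{\langle #1\rangle}

\begin{document}

\title{A short proof of echo suppression and Landau damping in Sobolev spaces for a weakly collisional Vlasov-Fokker-Planck equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
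Bedrossian proved that Sobolev perturbations of size $c\nu^{1/3}$ of a Maxwellian undergo Landau damping, enhanced collisional relaxation and thermalization under the Vlasov-Poisson equation with nonlinear Fokker-Planck collisions of frequency $\nu$. We give a short, self-contained proof of this theorem, in every dimension and with polynomial velocity weights. It consists of one energy estimate, which is allowed to grow in time, and pointwise bounds read off from the explicit Fokker-Planck propagator. The decay rates obtained are slightly better than the original ones.
\end{abstract}

\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}

Our subject is the following model for electrons in a uniform ion background, posed for $(x,v)\in\T^n\times\R^n$ with $\T=\R/2\pi\Z$:
\begin{equation}\label{eq:VFP}
\left\{
\begin{aligned}
&\partial_tF+v\cdot\nabla_xF+E\cdot\nabla_vF=\nu\bar\rho\left(\bar T\Delta_vF+\nabla_v\cdot((v-u)F)\right),\\
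&E=-\nabla_x(-\Delta_x)^{-1}(\bar\rho-1),\qquad F(0)=F_{in},\\
&\bar\rho=\int F\dd v,\qquad \bar\rho u=\int vF\dd v,\qquad \bar\rho|u|^2+n\bar\rho\bar T=\int|v|^2F\dd v .
\end{aligned}
\right.
\end{equation}
The collision frequency $\nu>0$ is small. The question is how large a Sobolev perturbation of the Maxwellian $\mu(v)=(2\pi)^{-n/2}e^{-|v|^2/2}$ may be, in terms of $\nu$, if it is to decay as the linearized equation predicts.

When $\nu=0$ the electric field decays by phase mixing \cite{Landau}. Mouhot and Villani \cite{MV} established this for the nonlinear equation with analytic and certain Gevrey data, and shorter proofs were given in \cite{BMM,GNR}. In Sobolev regularity, plasma echoes obstruct a general theorem of this kind \cite{Bechoes}. Collisions erase the velocity oscillations that carry the echoes, and they do so in a time of order $\nu^{-1/3}$ \cite{SO}. After the linear study of Tristani \cite{Tristani}, Bedrossian \cite{B} proved that this suppresses the echoes in \eqref{eq:VFP} for Sobolev perturbations of size $c\nu^{1/3}$.

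Chaturvedi, Luk and Nguyen \cite{CLN} reached the same threshold for the Landau collision operator, with Gaussian weights. Zhao and Zi \cite{ZZsharp} recently showed that the exponent $1/3$ is optimal for that model. Gevrey data were treated by Bedrossian, Zhao and Zi \cite{BZZ} for \eqref{eq:VFP}, and by Luo \cite{Luo} for linear Fokker-Planck collisions. For linear collisions and rough data the threshold is $\nu^{1/2}$ \cite{ZZlow}. None of these results contains the theorem of \cite{B}, which combines the nonlinear collision operator with data having only finitely many derivatives and velocity moments. We know of no proof of it other than the original one, and our aim is to give a much simpler one.

Mass, momentum and total energy are conserved by \eqref{eq:VFP}. We take them equal to those of $\mu$:
\begin{equation}\label{eq:normal}
\iint F_{in}\dd x\dd v=(2\pi)^n,\qquad \iint vF_{in}\dd x\dd v=0,\qquad \iint|v|^2F_{in}\dd x\dd v+\norm{E(0)}_{L^2}^2=n(2\pi)^n .
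\end{equation}
Write $g_0$ for the average of $g$ in $x$, and set $g_{\neq}=g-g_0$,
\[
\norm{g}_{L^2_\ell}=\norm{\jap v^\ell g}_{L^2},\qquad \norm{g}_{H^p_\ell}=\norm{\jap v^\ell\jap{\nabla_{x,v}}^pg}_{L^2}.
\]

\begin{theorem}\label{thm:main}
Let $n\ge1$, $N\ge3n+17$, $m>n/2+3$ and $m'\ge m+N$ be integers. There are $\nu_0,c_0>0$, depending only on $n,N,m$, with the following property. If $0<\nu<\nu_0$, $F_{in}$ satisfies \eqref{eq:normal}, and
\[
\eps:=\norm{F_{in}-\mu}_{H^N_{m'}}\le c_0\nu^{1/3},
\]
then \eqref{eq:VFP} has a global solution, unique in the class of Lemma~\ref{lem:local}, and
\begin{subequations}
\begin{align}
\norm{F_0(t)-\mu}_{H^{N-5}_m}&\lesssim\eps e^{-\nu t},\label{eq:a}\\
\norm{F_{\neq}(t)}_{L^2_m}&\lesssim\eps e^{-\nu^{1/3}t},\label{eq:b}\\
|\widehat{\bar\rho}(t,k)|+|\widehat u(t,k)|+|\widehat{\bar T}(t,k)|&\lesssim\eps e^{-\nu^{1/3}t}\jap{k,kt}^{-(N-2)}\qquad(k\neq0),\label{eq:c}\\
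|u_0(t)|+|\bar T_0(t)-1|&\lesssim\eps^2e^{-2\nu^{1/3}t}\jap t^{-2(N-2)}.\label{eq:d}
\end{align}
\end{subequations}
The implicit constants depend only on $n,N,m$.
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1]{B}. In the notation used there, $N=\sigma+1/2$, and one may take $\delta=1$ and $\sigma_0=3n+16$. That theorem has the smaller exponent $\beta=N-13/2$ in place of both $N-5$ and $N-2$, and $\eps$ in place of $\eps^2$ in \eqref{eq:d}.
\end{remark}

\begin{remark}
We use that the interaction is Coulomb, and Lemma~\ref{lem:volterra} uses the normalization of the period and the temperature. Both are hypotheses of \cite[Theorem 1]{B}. We do not address the more singular interactions mentioned in a remark there.
\end{remark}

The proof in \cite{B} controls the density in $L^2_t$ at essentially the top regularity, and much of its length comes from this. It needs a half-derivative gain from velocity averaging, trace and Schur estimates, and separate expansions for the first and second moments. It also uses a time-dependent Fourier multiplier with its commutator estimates, and a ladder of norms to recover velocity weights. The following three observations let us do without all of these.

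\begin{enumerate}
\item \emph{The density need not be estimated at top regularity.} The field is one derivative smoother than the density. So its modes with $|k|\gtrsim\jap t^2$ contribute an integrable Gr\"onwall factor to the energy estimate, with no use of Landau damping. Only polynomially many modes remain. For them a \emph{pointwise} bound with two derivatives fewer is enough, at the cost of a fixed power of $t$.
\item \emph{All moments and all nonlinear terms obey one inequality.} The propagator bounds every nonlinear term, collisional or not, by the same factor $\nu^{-1/3}|k|$. The echo estimate then reduces to $\int_\R|l|\jap{z-ly}^{-2}\dd y\le\pi$.
\item \emph{The Volterra kernel is nonnegative with mass exactly $|k|^{-2}$, for every $\nu$.} The linearized equation can therefore be solved by a contraction, without a Laplace transform.
\end{enumerate}

The other ingredients come from earlier work. The Fourier characteristics, the Volterra equation and the competition between echoes and the time $\nu^{-1/3}$ are as in \cite{B}. Commuting with vector fields follows \cite{CLN}; our vector field is the physical-space form of the change of variables in \cite{B}. Velocity weights that decrease with the number of derivatives appear in \cite{Guo,B,CLN}. Pairing a growing high norm with a bounded low norm is the scheme of \cite{BMM,FR}, and pointwise-in-time density bounds are used in \cite{FR,GNR}. The first observation is close in spirit to the work of Faou and Rousset \cite{FR}, where the field has finitely many modes. The interpolation in Lemma~\ref{lem:pointwise} has a counterpart in \cite{Luo}, and the mass of the collisionless kernel is used in \cite{ZZlow}. Lemma~\ref{lem:semigroup}(b) is an estimate of Gallay and Wayne \cite{GW}, which we reprove.

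\subsection{Notation and conventions}

Vectors carry the Euclidean norm, and $\jap z=(1+|z|^2)^{1/2}$. For $g(x,v)$ and $\phi(x)$ we put
\[
\hat g(k,\xi)=\frac1{(2\pi)^n}\iint e^{-\mathrm ik\cdot x-\mathrm i\xi\cdot v}g\dd x\dd v,\qquad
\hat\phi(k)=\frac1{(2\pi)^n}\int e^{-\mathrm ik\cdot x}\phi\dd x .
\]
For integer $p$, the norm of $H^p_\ell$ is equivalent to $\sum_{|\alpha|\le p}\norm{\partial_{x,v}^\alpha g}_{L^2_\ell}$. Throughout,
\[
\kappa=\nu^{1/3},\qquad r=N-2,\qquad s=2n+6,\qquad q=m+n+4 .
\]
Outside the appendix, $C$ and the constants in $\lesssim$ depend only on $n,N,m$. We take $\nu$ small without further comment; in particular $C\nu\le\kappa$ for each of the finitely many constants $C$ that occur.

Besides Sobolev embedding and interpolation, we use Moser's inequality \cite[Chapter 13, \S3]{Taylor}. If $f$ takes values in a closed ball centered at $0$, and $\Phi$ is smooth near that ball with $\Phi(0)=0$, then for integers $p\ge0$
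\begin{equation}\label{eq:moser}
\norm{\nabla^p\Phi(f)}_{L^2(\T^n)}\le C_{\Phi,p}\norm{\nabla^pf}_{L^2(\T^n)} .
\end{equation}
For $p\ge1$ this is the usual $H^p$ statement applied to $f-f_0$, together with Poincar\'e's inequality.

\section{Outline of the proof}

\subsection{Reformulation of the problem}

Write $F=\mu+h$ and
\[
\rho=\int h\dd v,\qquad j=\int vh\dd v,\qquad M_2=\int|v|^2h\dd v,\qquad
\theta=\bar\rho\bar T-1=\frac1n\Big(M_2-\frac{|j|^2}{1+\rho}\Big).
\]
We abbreviate $U=(\rho,j,\theta)$ and $V=(E,U)$. The conservation laws and \eqref{eq:normal} give
\begin{equation}\label{eq:cons}
\rho_0=0,\qquad j_0=0,\qquad (M_2)_0=-(|E|^2)_0 .
\end{equation}
With $Lg=\Delta_vg+\nabla_v\cdot(vg)$, equation \eqref{eq:VFP} becomes
\begin{equation}\label{eq:h}
(\partial_t+v\cdot\nabla_x-\nu L)h=\nabla_v\cdot J[F],\qquad J[g]=-Eg+\nu\left(\theta\nabla_vg+\rho vg-jg\right).
\end{equation}
The flux $J[g]$ is bilinear in $V$ and the triple $\mathbf g=(g,vg,\nabla_vg)$. Boldface letters will always denote such triples.

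Define
\[
b(t)=\frac{1-e^{-\nu t}}\nu,\qquad \omega(t)=1+b(t),\qquad \xi_t=e^{-\nu t}\xi+kb(t).
\]
Then $b'=e^{-\nu t}=1-\nu b$ and $\partial_t\xi_t=k-\nu\xi_t$. We will use the elementary facts
\begin{equation}\label{eq:bfacts}
\begin{gathered}
1-e^{-t}\le b(t)\le t\le e^{\nu t}b(t),\qquad b(t)-b(\tau)=e^{-\nu\tau}b(t-\tau),\\
\int_0^\infty\omega^{-2}e^{-\nu\tau}\dd\tau\le1,\qquad \int_0^t\omega^{-2}\dd\tau\le1+\nu t .
\end{gathered}
\end{equation}
The last two follow from $\omega'=e^{-\nu t}$ and $1=\omega'+\nu b$.

On the Fourier side, the operator on the left of \eqref{eq:h} is $\partial_t+(\nu\xi-k)\cdot\nabla_\xi+\nu|\xi|^2$. Its propagator $P_t$ is therefore
\begin{equation}\label{eq:P}
\widehat{P_tg}(k,\xi)=S_t(k,\xi)\,\hat g(k,\xi_t),\qquad S_t=e^{-Q_t},\qquad Q_t(k,\xi)=\nu\int_0^t|\xi_y|^2\dd y .
\end{equation}
The same operator commutes with the $2n$ vector fields
\[
Z=(\nabla_x,Y),\qquad Y=b(t)\nabla_x+e^{-\nu t}\nabla_v,
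\]
because its commutator with $\nabla_v$ is $-\nabla_x+\nu\nabla_v$. The symbol of $Y$ is $\mathrm i\xi_t$. Duhamel's formula reads
\begin{equation}\label{eq:duhamel}
Z^\alpha h(t)=P_t\,\partial_{x,v}^\alpha h_{in}+\int_0^tP_{t-\tau}\big(\nabla_v\cdot Z^\alpha J[F]\big)(\tau)\dd\tau .
\end{equation}
Note that $Y$ acts as $b\nabla_x$ on functions of $x$ and as $e^{-\nu t}\nabla_v$ on functions of $v$, and that
\begin{equation}\label{eq:Y}
\nabla_v=e^{\nu t}(Y-b\nabla_x),\qquad [Y_a,v_{a'}]=e^{-\nu t}\delta_{aa'} .
\end{equation}

\subsection{Energy estimates}

We use a high norm, a low norm and a bound on the moments, all depending on $t$:
\begin{gather*}
\norm h_{\cH}^2=\sum_{|\alpha|\le N}\norm{Z^\alpha h}_{L^2_{m+N-|\alpha|}}^2,\qquad
\norm h_{\cL}=\sum_{|\alpha|\le s}\norm{Z^\alpha h}_{L^2_q},\\
\norm h_{\cM}=\sup_{k\neq0}\,W(t,k)\max_{|\gamma|\le2}|\partial_\xi^\gamma\hat h(k,0)|,\qquad W(t,k)=e^{2\kappa t}(\omega(t)|k|)^r .
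\end{gather*}
All three are $\lesssim\eps$ at $t=0$. The space $\cH$ does not depend on $t$, and its norms are equivalent locally uniformly in $t$. By \eqref{eq:Y}, for $p\in\{0,1\}$ and $|\alpha|+p<N$,
\begin{equation}\label{eq:crude}
\norm{\nabla_v^pZ^\alpha\mathbf h}_{L^2_{m+N-|\alpha|-p-1}}\lesssim(\omega e^{\nu t})^{p+1}\norm h_{\cH}.
\end{equation}
The following lemma is proved in Appendix~\ref{app:local}.

\begin{lemma}[Local well-posedness]\label{lem:local}
Let $h_{in}\in\cH$ have zero mass, and suppose $|U(0)|\le1/4$. There is $T^*>0$, depending only on $\nu,n,N,m$ and an upper bound for $\norm{h_{in}}_\cH$, and a unique solution of \eqref{eq:h} with
\[
h\in L^\infty(0,T^*;\cH),\qquad \nabla_vh\in L^2(0,T^*;\cH),\qquad |U|\le1/2 .
\]
It conserves mass, momentum and energy, and $\norm{h_0}_\cL$, $\norm{h_{\neq}}_\cL$ and $\norm h_\cM$ are continuous in $t$.
\end{lemma}

Let $1\le K_M\le K_L$ be constants to be fixed. Our bootstrap hypotheses on an interval $[0,T^*]$ are
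\begin{subequations}\label{eq:boot}
\begin{align}
e^{\nu t}\norm{h_0(t)}_\cL+e^{\kappa t}\norm{h_{\neq}(t)}_\cL&\le4K_L\eps,\label{eq:bootL}\\
\norm{h(t)}_\cM&\le4K_M\eps.\label{eq:bootM}
\end{align}
\end{subequations}

\begin{proposition}\label{prop:boot}
One can choose $K_M,K_L,\nu_0,c_0$, depending only on $n,N,m$, so that under the assumptions of Theorem~\ref{thm:main} the bounds \eqref{eq:boot} hold at $t=0$, and whenever they hold on $[0,T^*]$ they hold there with $2$ in place of $4$.
\end{proposition}

From now on we assume \eqref{eq:boot}, and that $K_L\eps/\kappa$ is smaller than a constant depending only on $n,N,m$. Implicit constants do not depend on $K_M$ or $K_L$ until these are fixed at the end of \S\ref{sec:dist}.

\begin{lemma}\label{lem:cons}
Let $a(t)=K_M\eps e^{-2\kappa t}\omega^{-r}$. For all $k\in\Z^n$,
\begin{equation}\label{eq:Vhat}
|\hat V(t,k)|+|\hat u(t,k)|+|\widehat{(\bar T-1)}(t,k)|\lesssim a\jap k^{-r},\qquad |u_0|+|\bar T_0-1|\lesssim a^2 .
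\end{equation}
Moreover,
\begin{align}
\norm{Z^\gamma V}_{L^\infty}&\lesssim K_M\eps e^{-2\kappa t}\omega^{|\gamma|-r}&&\text{for }|\gamma|\le r-n-1,\label{eq:Vinf}\\
\norm{\jap v^{q-1}Z^\alpha\mathbf h}_{H^n_xL^2_v}&\lesssim1&&\text{for }|\alpha|\le n+5.\label{eq:hlow}
\end{align}
\end{lemma}

\begin{proof}
Since $r>n$, the norm $\sup_k\jap k^r|\hat\phi(k)|$ defines a Banach algebra. By \eqref{eq:bootM} and \eqref{eq:cons}, $E$, $\rho$, $j$ and $M_2$ are $O(a)$ in this norm. Summing the Neumann series for $(1+\rho)^{-1}$ gives the same for
\[
u=\frac j{1+\rho},\qquad \theta=\frac{M_2-j\cdot u}n,\qquad \bar T-1=\frac{\theta-\rho}{1+\rho}.
\]
By \eqref{eq:cons} the averages are quadratic:
\[
u_0=-(\rho u)_0,\qquad n\theta_0=-(|E|^2+j\cdot u)_0,\qquad \bar T_0-1=\theta_0-(\rho(\bar T-1))_0 .
\]
This proves \eqref{eq:Vhat}, and summing over $k$ gives \eqref{eq:Vinf}. Finally, $2n+5=s-1$. So by \eqref{eq:Y} and \eqref{eq:bootL}, the left side of \eqref{eq:hlow} is at most a constant times
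\[
e^{\nu t}\big(\norm{h_0}_\cL+\omega\norm{h_{\neq}}_\cL\big)\lesssim K_L\eps\big(1+(1+t)e^{-\kappa t/2}\big)\lesssim K_L\eps/\kappa\le1 .\qedhere
\]
\end{proof}

The next bound is our only energy estimate. It is proved in \S\ref{sec:high} from \eqref{eq:boot} and Lemma~\ref{lem:cons} alone.

\begin{proposition}\label{prop:high}
On $[0,T^*]$ we have $\norm{h(t)}_\cH\lesssim K_M\eps\,\omega^{n+5}e^{C\nu t}$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $\eps>0$. While \eqref{eq:boot} holds, $|U|\le1/4$ by \eqref{eq:Vinf}, and $\norm h_\cH$ is bounded on bounded intervals by Proposition~\ref{prop:high}. By Lemma~\ref{lem:local}, Proposition~\ref{prop:boot} and continuity, the solution is global and satisfies \eqref{eq:boot} for all time. Now \eqref{eq:b} is part of \eqref{eq:bootL}. Since $1+t\le\omega e^{\nu t}$, we have $a\lesssim K_M\eps e^{-\kappa t}\jap t^{-r}$, so \eqref{eq:c} and \eqref{eq:d} follow from \eqref{eq:Vhat}. The remaining bound \eqref{eq:a} is proved in \S\ref{sec:therm}.
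\end{proof}

\section{Density estimates}

Here we improve \eqref{eq:bootM}, treating the density and the two higher moments together.

\subsection{Properties of \texorpdfstring{$S$}{S}}

\begin{lemma}\label{lem:S}
For all $t\ge0$ the following hold.
\begin{itemize}
\item[(a)] $|\partial_\xi^\gamma S_t|\le C_\gamma S_t^{1/2}$ for every multi-index $\gamma$.
\item[(b)] If $k\neq0$, then $S_t(k,\xi)^{1/4}\lesssim e^{-2\kappa t}$.
\item[(c)] If $k\neq0$ and $\zeta=kb(t)$, then
\[
S_t(k,0)^{1/4}\big(1+|\zeta|+\nu|\zeta|^2\big)\lesssim\frac{|k|}\kappa,\qquad
S_t(k,0)e^{-|\zeta|^2/2}=\exp\Big(-|k|^2\int_0^tb\Big)\le e^{1-t}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) The function $Q_t$ is quadratic in $\xi$, with $\nabla_\xi^2Q_t=(1-e^{-2\nu t})I$. By Cauchy-Schwarz, $|\nabla_\xi Q_t|^2\le2Q_t$. Hence $|\partial_\xi^\gamma S_t|\le C_\gamma(1+Q_t)^{|\gamma|/2}e^{-Q_t}$.

(b) Integrate $k=\partial_y\xi_y+\nu\xi_y$ against $\varphi(y)=y(t-y)$ over $[0,t]$. This gives
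\[
\frac{|k|t^3}6=\Big|\int_0^t(\nu\varphi-\varphi')\xi_y\dd y\Big|\le t^{3/2}(1+\nu t)\Big(\frac{Q_t}\nu\Big)^{1/2}.
\]
Therefore $Q_t\ge\frac1{144}\min\big((\kappa t)^3,t/\nu\big)\ge8\kappa t-C$.

(c) Since $b'\le1$, we have $Q_t(k,0)=\nu|k|^2\int_0^tb^2\ge z/3$, where $z=\nu|k|^2b(t)^3$. The first bound follows because $|\zeta|=\kappa^{-1}|k|^{1/3}z^{1/3}$ and $\nu|\zeta|^2=\kappa|k|^{2/3}z^{2/3}$. The identity follows from $\nu b^2+bb'=b$, and the last inequality from $b(y)\ge1-e^{-y}$.
\end{proof}

By \eqref{eq:P} and part (a), the moments of $P_tg$ satisfy
\begin{equation}\label{eq:moments}
\max_{|\gamma|\le2}\big|\partial_\xi^\gamma\widehat{P_tg}(k,0)\big|\lesssim S_t(k,0)^{1/2}\max_{|\gamma|\le2}\big|(\partial_\xi^\gamma\hat g)(k,kb(t))\big| .
\end{equation}

\subsection{Linearized Landau damping with collisions}

For $k\neq0$ and $y\ge0$ let
\[
\Gamma_k(y)=b(y)\exp\Big(-|k|^2\int_0^yb\Big),
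\]
and let $*$ denote convolution in time on $[0,\infty)$.

\begin{lemma}\label{lem:volterra}
If $\phi$ is bounded on $[0,T^*]$ and $\phi+\Gamma_k*\phi=\psi$, then
\[
\sup_{t\le T^*}W(t,k)|\phi(t)|\lesssim\sup_{t\le T^*}W(t,k)|\psi(t)| .
\]
\end{lemma}

\begin{proof}
Write $\Gamma=\Gamma_k$. It is an exact derivative, so $\int_0^\infty\Gamma=|k|^{-2}$, and $0\le\Gamma(y)\le ye^{1-y}$. Subtracting from the equation its convolution with $\Gamma/2$ gives
\begin{equation}\label{eq:precond}
\phi+H*\phi=\psi-\tfrac12\Gamma*\psi,\qquad H=\tfrac12(\Gamma-\Gamma*\Gamma).
\end{equation}
We have
\[
\norm H_{L^1}=\tfrac12\big(|k|^{-2}+|k|^{-4}\big)-\int_0^\infty\min(\Gamma,\Gamma*\Gamma).
\]
This is at most $3/8$ if $|k|^2\ge2$. If $|k|=1$, then $\Gamma(y)\ge(1-e^{-y})e^{-y^2/2}$ by \eqref{eq:bfacts}, so the last integral is bounded below by a positive absolute constant. In both cases $\norm H_{L^1}\le1-2c$ for an absolute $c>0$. Since also $|H(y)|\lesssim e^{-3y/4}$, there is an absolute $\eta\in(0,1/4)$ such that
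\[
\int_0^\infty e^{\eta y}|H(y)|\dd y\le1-c .
\]
The weight $\widetilde W(t)=e^{2\kappa t}(2r/\eta+b(t))^r$ is comparable to $|k|^{-r}W(t,k)$. Once $4\kappa\le\eta$, it satisfies $\widetilde W(t)\le e^{\eta(t-\tau)}\widetilde W(\tau)$ for $\tau\le t$. So \eqref{eq:precond} yields
\[
\sup\widetilde W|\phi|\le(1-c)\sup\widetilde W|\phi|+C\sup\widetilde W|\psi| .\qedhere
\]
\end{proof}

\subsection{Nonlinear contributions}

We first convert the $L^2$ bounds into pointwise ones. Put
\[
A(t,k,\xi)=\max_{|\gamma|\le3}|\partial_\xi^\gamma\hat h(t,k,\xi)|,\qquad \Lambda=\Lambda(t,k,\xi)=1+|k|+|\xi_t| .
\]

\begin{lemma}\label{lem:pointwise}
On $[0,T^*]$,
\begin{align}
A&\lesssim K_L\eps e^{-\nu t}\Lambda^{-s},\label{eq:Alow}\\
A&\lesssim K_L\eps e^{-\nu t}\omega^{n+5}\Lambda^{-r-1}\qquad\text{if }k\neq0\text{ or }\nu t\le1.\label{eq:Ahigh}
\end{align}
\end{lemma}

\begin{proof}
Since $m>n/2+3$, for $|\gamma|\le3$, $p\le N$ and any $g$ we have
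\[
\Lambda^p|\partial_\xi^\gamma\hat g|\lesssim\sum_{|\alpha|\le p}\norm{Z^\alpha(v^\gamma g)}_{L^1}\lesssim\sum_{|\alpha|\le p}\norm{Z^\alpha g}_{L^2_m}.
\]
With \eqref{eq:bootL} this gives \eqref{eq:Alow}, and also $A\lesssim K_L\eps e^{-\kappa t}$ for $k\neq0$. With Proposition~\ref{prop:high} it gives $A\lesssim K_L\eps\,\omega^{n+5}e^{C\nu t}\Lambda^{-N}$, which implies \eqref{eq:Ahigh} when $\nu t\le1$. When $k\neq0$, take the geometric mean of the last two bounds with exponents $1/N$ and $1-1/N$, and use $\kappa/N\ge(C+1)\nu$ and $N-1=r+1$.
\end{proof}

The threshold $\nu^{1/3}$ comes from the next lemma.

\begin{lemma}\label{lem:echo}
The function $h^{\mathrm{nl}}(t)=\int_0^tP_{t-\tau}\nabla_v\cdot J[h](\tau)\dd\tau$ satisfies
\[
\norm{h^{\mathrm{nl}}(t)}_\cM\lesssim K_MK_L\eps^2/\kappa .
\]
\end{lemma}

\begin{proof}
By the definition of $J$, for $|\gamma|\le2$,
\[
\big|\partial_\xi^\gamma\widehat{\nabla_v\cdot J[h]}(\tau,k,\xi)\big|\lesssim\big(1+|\xi|+\nu|\xi|^2\big)\sum_{l\in\Z^n}|\hat V(\tau,l)|\,A(\tau,k-l,\xi).
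\]
Insert this in \eqref{eq:moments}, and apply Lemma~\ref{lem:S}(b), (c) and \eqref{eq:Vhat}. The exponential factors cancel, and we obtain
\begin{equation}\label{eq:echo}
\norm{h^{\mathrm{nl}}(t)}_\cM\lesssim\frac{K_M\eps}\kappa\sup_{k\neq0}\sum_l\int_0^t|k|\Big(\frac{\omega(t)|k|}{\omega(\tau)\jap l}\Big)^rA\big(\tau,k-l,kb(t-\tau)\big)\dd\tau .
\end{equation}
At the point where $A$ is evaluated, \eqref{eq:bfacts} gives
\[
\Lambda=1+|k-l|+|kb(t)-lb(\tau)|,\qquad\text{and hence}\qquad\omega(t)|k|\le\omega(\tau)|l|+\Lambda .
\]
We split the pairs $(l,\tau)$ into two sets and show that each contributes $O(K_L\eps)$ to the sum in \eqref{eq:echo}.

\emph{Case 1: $\omega(t)|k|\le2\omega(\tau)|l|$.} Then $|k|\le2|l|$, and the quotient in \eqref{eq:echo} is at most $2$. Use \eqref{eq:Alow} with $s\ge n+3$ and substitute $y=b(\tau)$, so that $\mathrm dy=e^{-\nu\tau}\mathrm d\tau$. The contribution is at most a constant times
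\[
K_L\eps\sum_{l\neq0}\jap{k-l}^{-n-1}\int_\R\frac{|l|\dd y}{\jap{kb(t)-ly}^2}\lesssim K_L\eps .
\]

\emph{Case 2: $\omega(t)|k|>2\omega(\tau)|l|$.} Then $|k|\le\omega(t)|k|\le2\Lambda$. If $l=k$, then $2\omega(\tau)<\omega(t)\le1+1/\nu$. This forces $\nu b(\tau)<1/2$, and so $\nu\tau<1$. Thus \eqref{eq:Ahigh} applies for every $l$, and by \eqref{eq:bfacts} the contribution is at most a constant times
\[
K_L\eps\sum_l\jap l^{-r}\int_0^t\omega(\tau)^{n+5-r}e^{-\nu\tau}\dd\tau\lesssim K_L\eps .\qedhere
\]
\end{proof}

\subsection{Pointwise control of the density and the higher moments}

Use \eqref{eq:duhamel} with $\alpha=0$ to write
\[
h=P_th_{in}+h^E+h^\mu+h^{\mathrm{nl}},
\]
where $h^E$ and $h^\mu$ are the Duhamel integrals with fluxes $-E\mu$ and $\nu(\theta\nabla_v\mu+\rho v\mu-j\mu)$. Since $\omega|k|=|k|+|kb|$, the bound \eqref{eq:moments} and Lemma~\ref{lem:S}(b) give $\norm{P_th_{in}}_\cM\lesssim\eps$.

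The sources of $h^E$ and $h^\mu$ are components of $E$ and of $\nu U$ respectively, multiplied by polynomials in $v$ times $\mu$. The Fourier transform of such a function of $v$ is $O(e^{-|\xi|^2/4})$, together with its derivatives. By \eqref{eq:moments} and Lemma~\ref{lem:S}(c), the moments of $h^E$ and $h^\mu$ at $(t,k)$ are therefore bounded by constants times
\[
\int_0^te^{-(t-\tau)/2}|\hat\rho(\tau,k)|\dd\tau\qquad\text{and}\qquad\nu\int_0^te^{-(t-\tau)/2}|\hat U(\tau,k)|\dd\tau .
\]
Since $W(t,k)\lesssim e^{(t-\tau)/4}W(\tau,k)$, it follows that
\begin{equation}\label{eq:hE}
\norm{h^E(t)}_\cM\lesssim\sup_{\tau\le T^*,\,k\neq0}W(\tau,k)|\hat\rho(\tau,k)|,\qquad\norm{h^\mu(t)}_\cM\lesssim\nu K_M\eps .
\end{equation}

It remains to bound $\hat\rho$. From $\hat E=-\mathrm ik|k|^{-2}\hat\rho$, \eqref{eq:P} and Lemma~\ref{lem:S}(c), we find $\widehat{h^E}(t,k,0)=-(\Gamma_k*\hat\rho)(t,k)$. Thus $\hat\rho+\Gamma_k*\hat\rho$ is the $k$th Fourier coefficient of the density of $P_th_{in}+h^\mu+h^{\mathrm{nl}}$. Combining Lemmas~\ref{lem:volterra} and~\ref{lem:echo} with \eqref{eq:hE}, we conclude that
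\begin{equation}\label{eq:Mfinal}
\norm{h(t)}_\cM\le C_1\eps+C_1\Big(\nu+\frac{K_L\eps}\kappa\Big)K_M\eps\qquad\text{on }[0,T^*].
\end{equation}

\section{Estimates on the distribution function}\label{sec:dist}

\subsection{A preliminary lemma}

\begin{lemma}\label{lem:semigroup}
Let $\ell>n/2+1$ and $p\ge0$ be integers. With constants depending on $\ell$ and $p$:
\begin{itemize}
\item[(a)] $\norm{P_tg_{\neq}}_{L^2_\ell}\lesssim e^{-\kappa t}\norm g_{L^2_\ell}$;
\item[(b)] if $g=g(v)$ and $\int g\dd v=0$, then $\norm{P_tg}_{H^p_\ell}\lesssim e^{-\nu t}\norm g_{H^p_\ell}$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:P}, Lemma~\ref{lem:S}(a) and a change of variables, for each $k$,
\[
\norm{\widehat{P_tg}(k,\cdot)}_{H^\ell_\xi}\lesssim e^{n\nu t/2}\sup_\xi S_t(k,\xi)^{1/2}\,\norm{\hat g(k,\cdot)}_{H^\ell_\xi}.
\]
With Lemma~\ref{lem:S}(b) this proves (a). It also proves (b) for $\nu t\le1$, since $\nabla_vP_t=e^{\nu t}P_t\nabla_v$ on functions of $v$.

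For $\nu t\ge1$, put $\lambda=e^{-\nu t}$ and $G(\xi)=\hat g(0,\lambda\xi)$. Since $G(0)=0$ and $\ell>n/2+1$,
\[
|G(\xi)|\lesssim\lambda|\xi|\norm g_{L^2_\ell},\qquad\norm{\nabla^\ell G}_{L^2}\lesssim\lambda^{\ell-n/2}\norm g_{L^2_\ell}\le\lambda\norm g_{L^2_\ell}.
\]
On a unit cube $B$ with center $\xi_B$, interpolation then gives
\[
\norm G_{H^\ell(B)}\lesssim\norm G_{L^2(B)}+\norm{\nabla^\ell G}_{L^2(B)}\lesssim\lambda\jap{\xi_B}\norm g_{L^2_\ell}.
\]
Now $S_t(0,\xi)=e^{-(1-\lambda^2)|\xi|^2/2}$ and its derivatives are $O(e^{-|\xi|^2/8})$. Summing over cubes, we get $\norm{\jap\xi^pS_tG}_{H^\ell}\lesssim\lambda\norm g_{L^2_\ell}$, which implies (b).
\end{proof}

\subsection{High norm estimate}\label{sec:high}

We prove Proposition~\ref{prop:high}. Fix $|\alpha|\le N$, and let $g=Z^\alpha h$ and $w=\jap v^{m+N-|\alpha|}$. In this subsection $\norm\cdot$ is the $L^2$ norm. Applying $Z^\alpha$ to \eqref{eq:h} gives
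\begin{equation}\label{eq:g}
\partial_tg+v\cdot\nabla_xg+E\cdot\nabla_vg-\nu\nabla_v\cdot\big((1+\theta)\nabla_vg+((1+\rho)v-j)g\big)=-R_E+\nu\nabla_v\cdot R_C,
\end{equation}
where
\begin{align*}
R_E&=Z^\alpha(E\cdot\nabla_vF)-E\cdot\nabla_vg,\\
R_C&=Z^\alpha(\theta\nabla_vF+\rho vF-jF)-(\theta\nabla_vg+\rho vg-jg).
\end{align*}
Multiply \eqref{eq:g} by $w^2g$ and integrate by parts. We have $|U|\le1/2$ and $|\nabla_vw|\lesssim w/\jap v$. The drift $d=(1+\rho)v-j$ contributes
\[
\frac\nu2\iint g^2\big(w^2\nabla_v\cdot d-d\cdot\nabla_vw^2\big)\lesssim\nu\norm{wg}^2,
\]
so no weight is lost there. Young's inequality gives
\begin{equation}\label{eq:energy}
\frac{\mathrm d}{\mathrm dt}\norm{wg}^2+\frac\nu2\norm{w\nabla_vg}^2\le C\Big((\nu+\norm E_{L^\infty})\norm{wg}^2+\norm{wg}\norm{wR_E}+\nu\norm{wR_C}^2\Big).
\end{equation}

\emph{The remainders.} One term of $R_C$ is $\rho[Z^\alpha,v]h$, whose weighted norm is $\lesssim\norm h_\cH$. By Leibniz's rule, every other term of $R_E$ or $R_C$ is a product $Z^\gamma V\,Z^{\alpha-\gamma}\boldsymbol\mu$, or a product $Z^\gamma V\,Z^{\alpha-\gamma}\mathbf h$ with $\gamma\neq0$. The coefficient is $E$ in $R_E$ and a component of $U$ in $R_C$.
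\begin{itemize}
\item A term containing $\boldsymbol\mu$ has weighted norm $\lesssim\norm{Z^\gamma V}$.
\item A term containing $\mathbf h$ with $|\gamma|\ge N-n-3$ has $|\alpha-\gamma|\le n+3$ and $w\le\jap v^{q-1}$. By \eqref{eq:hlow} and $H^n_x\subset L^\infty_x$, its weighted norm is again $\lesssim\norm{Z^\gamma V}$.
\item A term containing $\mathbf h$ with $1\le|\gamma|\le N-n-4$ has $\norm{Z^\gamma V}_{L^\infty}\lesssim\omega^{-3}e^{-2\kappa t}$ by \eqref{eq:Vinf}. Also $\norm{wZ^{\alpha-\gamma}\mathbf h}\lesssim\omega e^{\nu t}\norm h_\cH$ by \eqref{eq:crude}. Its weighted norm is therefore $\lesssim\omega^{-2}\norm h_\cH$.
\end{itemize}
Hence
\begin{equation}\label{eq:rem}
\norm{wR_E}\lesssim\omega^{-2}\norm h_\cH+\sum_{|\gamma|\le N}\norm{Z^\gamma E},\qquad
\norm{wR_C}\lesssim\norm h_\cH+\sum_{|\gamma|\le N}\norm{Z^\gamma U}.
\end{equation}

\emph{The coefficients.} The fields $Z$ commute with integration in $v$, and $m>n/2+2$. Therefore
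\[
\omega^p\norm{\nabla_x^p(\rho,j,M_2)}\lesssim\norm h_\cH\qquad(0\le p\le N).
\]
By \eqref{eq:moser} the same holds for $\theta$, so $\norm{wR_C}\lesssim\norm h_\cH$.

For the field we split at $|k|=\omega^2$. Above this frequency we use the factor $|k|^{-2}$ from the Poisson equation. Below it there are $O(\omega^{2n})$ modes, and we use \eqref{eq:bootM} with $N-r=2$:
\begin{equation}\label{eq:split}
\begin{aligned}
\sum_{|\gamma|\le N}\norm{Z^\gamma E}^2&\lesssim\sum_{k\neq0}(\omega|k|)^{2N}\frac{|\hat\rho(t,k)|^2}{|k|^2}\\
&\lesssim\omega^{-4}\norm h_\cH^2+(K_M\eps)^2e^{-4\kappa t}\sum_{0<|k|\le\omega^2}\omega^4|k|^2\\
&\lesssim\omega^{-4}\norm h_\cH^2+(K_M\eps)^2e^{-4\kappa t}\omega^{2n+8}.
\end{aligned}
\end{equation}

\emph{Conclusion.} Insert \eqref{eq:rem} and \eqref{eq:split} in \eqref{eq:energy}, use $\norm E_{L^\infty}\lesssim\omega^{-2}$, and sum over $\alpha$:
\[
\frac{\mathrm d}{\mathrm dt}\norm h_\cH^2\le C(\nu+\omega^{-2})\norm h_\cH^2+CK_M\eps\,\omega^{n+4}e^{-\nu t}\norm h_\cH .
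\]
Since $\int_0^t\omega^{-2}\le1+\nu t$ and $\int_0^t\omega^{n+4}e^{-\nu\tau}\dd\tau\le\omega(t)^{n+5}$, Gr\"onwall's inequality proves Proposition~\ref{prop:high}.\qed

\subsection{Low norm estimate}

Let $|\alpha|\le s$. We have $s\le r-n-1$ and $q\le m+N-s-2$. So in each Leibniz term of $\nabla_v\cdot Z^\alpha J[F]$ we may bound the coefficient by \eqref{eq:Vinf} and the other factor by \eqref{eq:crude} with $p=1$. With Proposition~\ref{prop:high} this gives
\[
\norm{\nabla_v\cdot Z^\alpha J[F]}_{L^2_q}\lesssim K_M\eps e^{-2\kappa t}\omega^{s-r}(\omega e^{\nu t})^2\big(1+\norm h_\cH\big)\lesssim K_M\eps e^{-\kappa t}\,\omega^{-2}e^{-\nu t}.
\]
The last step uses $s-r+n+7=3n+15-N\le-2$.

The $x$-averages of this source and of $\partial^\alpha_{x,v}h_{in}$ have zero integral in $v$. Apply both parts of Lemma~\ref{lem:semigroup} to \eqref{eq:duhamel}, and use $\int_0^\infty\omega^{-2}e^{-\nu\tau}\dd\tau\le1$. We obtain
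\begin{equation}\label{eq:Lfinal}
e^{\nu t}\norm{h_0(t)}_\cL+e^{\kappa t}\norm{h_{\neq}(t)}_\cL\le C_2K_M\eps\qquad\text{on }[0,T^*].
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:boot}]
Choose $K_M\ge\max(1,C_1)$ and then $K_L\ge\max(1,C_2)K_M$, both so large that \eqref{eq:boot} holds at $t=0$. Next choose $\nu_0$ and $c_0$ so small that the standing smallness assumptions hold and $C_1(\nu_0+K_Lc_0)\le1$. Then \eqref{eq:Mfinal} and \eqref{eq:Lfinal} give the claim.
\end{proof}

\section{Spatially homogeneous thermalization estimate}\label{sec:therm}

It remains to prove \eqref{eq:a}. The constants $K_M,K_L$ are now fixed and \eqref{eq:boot} holds for all time. Averaging \eqref{eq:duhamel} in $x$ and applying Lemma~\ref{lem:semigroup}(b) gives
\begin{equation}\label{eq:h0}
e^{\nu t}\norm{h_0(t)}_{H^{N-5}_m}\lesssim\eps+\int_0^te^{\nu\tau}\norm{(J[F])_0(\tau)}_{H^{N-4}_m}\dd\tau .
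\end{equation}
On functions of $v$ we have $\nabla_v=e^{\nu\tau}Y$. So the integrand is bounded by $Ce^{N\nu\tau}$ times a finite sum of terms
\[
\norm{(Z^\gamma V\,Z^\alpha\mathbf F)_0}_{L^2_m},\qquad|\gamma|+|\alpha|\le N-4=r-2 .
\]

If $|\alpha|\le n+5$, then \eqref{eq:Vhat} gives
\[
\norm{Z^\gamma V}_{H^{-n}_x}\lesssim\sup_k|\widehat{Z^\gamma V}(\tau,k)|\lesssim\eps e^{-2\kappa\tau}\omega^{-2}.
\]
We pair this with the $H^n_x$ bound \eqref{eq:hlow}, which also holds for $\boldsymbol\mu$.

If $|\alpha|\ge n+6$, then $|\gamma|\le r-n-8$, and \eqref{eq:Vinf} gives $\norm{Z^\gamma V}_{L^\infty}\lesssim\eps e^{-2\kappa\tau}\omega^{-n-8}$. By \eqref{eq:crude} and Proposition~\ref{prop:high}, $\norm{Z^\alpha\mathbf F}_{L^2_m}\lesssim\omega^{n+6}e^{C\nu\tau}$.

In both cases the integrand in \eqref{eq:h0} is $\lesssim\eps\,\omega^{-2}e^{(C\nu-2\kappa)\tau}\le\eps\,\omega^{-2}e^{-\nu\tau}$, and its integral is $\lesssim\eps$ by \eqref{eq:bfacts}. This proves \eqref{eq:a} and completes the proof of Theorem~\ref{thm:main}.\qed

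\appendix
\section{Local well-posedness}\label{app:local}

We prove Lemma~\ref{lem:local}. Here constants may depend on $\nu$. We use ordinary derivatives $\partial^\alpha=\partial_{x,v}^\alpha$ and the norm of $\cH$ at $t=0$. Let $\chi(v)$ be a smooth cutoff equal to $1$ near $0$.

\emph{The energy inequality.} The computation leading to \eqref{eq:energy} is valid in the class of the lemma. Indeed, mollification in $x$ commutes with $v\cdot\nabla_x$, and the terms of \eqref{eq:g} other than $\partial_tg+v\cdot\nabla_xg$ lie in $L^2_{t,x}H^{-1}_v$ locally in $v$. So the energy identity holds with $w\chi(v/\lambda)$ in place of $w$. The gradient of this weight is $O(w/\jap v)$ uniformly in $\lambda\ge1$, and we let $\lambda\to\infty$.

\emph{The linear problem.} Regard $V$ in \eqref{eq:h} as given, with $\norm{V(t)}_{H^N}\le R$ and $|U|\le1/2$. Then $g=\partial^\alpha h$ solves \eqref{eq:g}, with $\partial$ in place of $Z$, up to the commutator $[\partial^\alpha,v\cdot\nabla_x-\nu L]h$. The weighted norm of this commutator is $\lesssim\norm h_\cH$.

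In $R_E$ and $R_C$, put $\partial^\gamma V$ in $L^\infty$ if $|\gamma|\le N-n$. Otherwise put it in $L^2$ and the other factor in $H^n_xL^2_v$, which involves at most $2n<|\alpha|$ derivatives of $h$. Then \eqref{eq:energy} gives
\begin{equation}\label{eq:linear}
\frac{\mathrm d}{\mathrm dt}\norm h_\cH^2+\frac\nu2\norm{\nabla_vh}_\cH^2\le C(R)\big(1+\norm h_\cH^2\big).
\end{equation}
Now replace the factor $v$ by $v\chi(v/\lambda)$ in the transport and drift terms acting on $h$, and add $\lambda^{-1}\Delta_xh$ to the right side. The resulting linear equation is uniformly parabolic with bounded coefficients, hence solvable. It satisfies \eqref{eq:linear} uniformly in $\lambda\ge1$, because $v\chi(v/\lambda)$ is $O(\jap v)$ and has uniformly bounded derivatives. A weak limit as $\lambda\to\infty$ solves the linear problem.

\emph{Iteration.} Let $h^{(0)}=h_{in}$, and let $h^{(p+1)}$ solve the linear problem with the coefficients $V^{(p)}$ of $h^{(p)}$. Zero mass is preserved. By \eqref{eq:moser}, $\norm{V^{(p)}}_{H^N}$ is bounded in terms of $\norm{h^{(p)}}_\cH$ as long as $|U^{(p)}|\le1/2$. By \eqref{eq:linear}, for small $T^*$ all iterates satisfy $\norm{h^{(p)}}_\cH\le\norm{h_{in}}_\cH+1$. The equation then bounds $\partial_th^{(p)}$ in $H^{N-2}_m$. The moments therefore change by $O(T^*)$ in $L^\infty$, and $|U^{(p)}|\le1/2$ persists.

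The difference $h^{(p+1)}-h^{(p)}$ solves \eqref{eq:g} with coefficients $V^{(p)}$ and with a source whose $L^2_m$ norm is at most
\[
C\norm{V^{(p)}-V^{(p-1)}}_{L^2}\,\norm{\jap v^m\nabla_v\mathbf F^{(p)}}_{L^\infty_xL^2_v}\le C\norm{h^{(p)}-h^{(p-1)}}_{L^2_m}.
\]
By \eqref{eq:energy} with $w=\jap v^m$, the iteration contracts in $C([0,T^*];L^2_m)$ for small $T^*$. The limit is a solution in the stated class, and the same difference estimate gives uniqueness.

Finally, the equation shows that $h$ is Lipschitz in time with values in $H^{N-2}_m$ and in $H^s_q$. This gives the continuity of the norms. The conservation laws follow by integration by parts, which is justified since $m>n/2+3$.\qed

\end{document}
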